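\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{Luzin's Condition (N) via a Logarithmic Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koskela, Mal\'y and Z\"urcher that a
mapping with derivative in $L^n\log^\lambda L$, $0\le\lambda\le n-1$, and with a
suitable modulus of continuity satisfies Luzin's condition~(N). The proof covers
the pointwise version for medians and treats all $\lambda$ at once. Its main step
is one application of H\"older's inequality to the logarithm of a distance on the
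graph of the mapping.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $n\ge2$, $d\ge1$, and $\Omega$ is an open subset of $\R^n$. The
mappings in this introduction are continuous; afterwards they need not be.

A mapping $f\colon\Omega\to\R^d$ satisfies \emph{Luzin's condition~(N)} if
$\Hm^n(f(N))=0$ for every Lebesgue null set $N\subset\Omega$. Membership in
$W^{1,n}$ does not guarantee this, see \cite[Section~5]{MM95}. One remedy is more
integrability: condition~(N) holds if
\begin{equation}\label{orlicz}
\int_\Omega |Df|^n\log^\lambda(e+|Df|)\,dy<\infty
\end{equation}
with $\lambda>n-1$, while $\lambda=n-1$ is not enough, see \cite{KKM99}. Another
remedy is more continuity. Mal\'y and Martio proved condition~(N) for H\"older
continuous mappings in $W^{1,n}$, see \cite[Theorem~C]{MM95}. Mal\'y
\cite{Mal94} relaxed this to approximate H\"older continuity, and Zapadinskaya
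\cite{Zap14} found another proof of the H\"older case. Koskela, Mal\'y and
Z\"urcher showed that the two remedies can be traded against each other.

\begin{theorem}[\cite{KMZ15}]\label{t:intro}
Let $f\in W^{1,1}_{\loc}(\Omega;\R^d)$ satisfy \eqref{orlicz} for some
$\lambda\in[0,n-1]$, and put $\alpha=1-\frac{\lambda}{n-1}$. Assume that there is
$\mu>0$ such that
\[
|f(x)-f(y)|\le
\begin{cases}
\exp\bigl(-\mu\log^\alpha(1/|x-y|)\bigr)&\text{if }\alpha>0,\\
\log^{-\mu}(1/|x-y|)&\text{if }\alpha=0,
\end{cases}
\]
for all $x,y\in\Omega$ with $0<|x-y|<1/e$. Then Luzin's condition~(N) holds
for~$f$.
\end{theorem}

They deduce this from a stronger statement, in which only a median of $|f-f(x)|$
is controlled, only at the points $x$ of the given null set, and with $\mu$
depending on $x$. We give a short proof of that stronger statement,
Theorem~\ref{t:main} below.

The proof in \cite[Section~3]{KMZ15} compares medians along chains of balls and
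looks for infinitely many good scales at each point. For this, the points are
divided into two classes. At weakly approximately H\"older continuous points the
scales are found by iteration. At the other points they come from a growth lemma
for sequences, with separate inductions for $\alpha>0$ and $\alpha=0$, after which
Jensen's inequality brings in the logarithm from \eqref{orlicz}.

We sum over all scales instead of selecting good ones. Let $w(y)$ be the distance
between the points $(y,f(y))$ and $(x,f(x))$ of the graph. If the energy of $f$ in
$\{w<s\}$ is at most $\eps s^n$ for all small $s$, then the energy of
$\log(w+\delta)$ is at most of order $\eps\log(1/\delta)$. On the other hand, the
modulus of continuity forces this function to drop by about $\log(1/\delta)$ along
many rays towards $x$. By H\"older's inequality, these two facts are incompatible
for small $\eps$. No chain of balls, Poincar\'e inequality, growth lemma or
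division into classes is needed.

Several ingredients are borrowed. Combining a lower bound for the energy on
sublevel sets with a covering in the target is also the strategy of \cite{KMZ15}
and, for H\"older continuous mappings, of \cite[Section~7]{MSZ03}, which draws on
\cite{HM02}. The passage to the graph and the density criterion in
Proposition~\ref{p:criterion} follow Mal\'y, Swanson and Ziemer
\cite[Section~4]{MSZ03}. Estimating a truncation of $\log|f-z|$ in place of $f$ is
a familiar device for mappings of finite distortion; see \cite[Section~2.1]{KOZ26}
for a recent instance. Our contribution is the direct proof of the lower bound,
Lemma~\ref{l:density}.

Section~\ref{s:notation} fixes the notation, and Section~\ref{s:proof} contains
the whole proof. Besides smooth approximation and the chain rule for Sobolev
functions, it relies only on the $5r$-covering theorem.

\section{Notation and definitions}\label{s:notation}
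Balls $B(x,r)$ are open, and $|E|$ is the Lebesgue measure of $E$. We write
$\Hm^n_\eta(E)$ for the infimum of $\sum_j(\operatorname{diam}E_j)^n$ over
countable covers of $E$ by sets of diameter at most $\eta$, and
$\Hm^n=\lim_{\eta\to0}\Hm^n_\eta$. Mappings are defined at every point. The
\emph{graph mapping} of $f\colon\Omega\to\R^d$ is
\[
F\colon\Omega\to\R^{n+d},\qquad F(y)=(y,f(y)).
\]

\begin{definition}[median modulus of continuity, \cite{KMZ15}]
For measurable $f$ and $B=B(x,r)\subset\Omega$, let
\[
\omega_f(x,r)=\inf\bigl\{s\ge0:\ |\{y\in B:|f(y)-f(x)|\ge s\}|<\tfrac12|B|\bigr\}.
\]
\end{definition}

Thus, if $\omega_f(x,r)\le\delta$, then $|f-f(x)|\le\delta$ on at least half of
$B(x,r)$.

We fix $\lambda\in[0,n-1]$ and $\alpha=1-\frac\lambda{n-1}$. The letter $C$ denotes
positive constants that depend only on $n$ and $\lambda$. For $t\ge0$ and
$0<r<1/e$, set
\[
\Phi(t)=t^n\log^\lambda(e+t),\qquad
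h(r)=
\begin{cases}
\log^\alpha(1/r)&\text{if }\alpha>0,\\
\log\log(1/r)&\text{if }\alpha=0.
\end{cases}
\]
In both cases, the modulus of continuity in Theorem~\ref{t:intro} is the increasing
function $e^{-\mu h}$. We have $0<h(r)\le\log(1/r)$ and $h(r)\to\infty$ as $r\to0$.
The substitution $\tau=\log(1/t)$ gives
\begin{equation}\label{h}
\int_{r/2}^{1/e}\frac{dt}{t\log^{1-\alpha}(1/t)}
=\int_1^{\log(1/r)+\log2}\tau^{\alpha-1}\,d\tau\le Ch(r)+1.
\end{equation}

\section{Median modulus of continuity and Luzin's condition~(N)}\label{s:proof}
In this section we prove the following pointwise form of Theorem~\ref{t:intro}. It
is the main result of \cite[Section~3]{KMZ15}, except that \eqref{modulus} is
assumed there for all small $r$, whereas a sequence of radii suffices here.

\begin{theorem}\label{t:main}
Let $f\in W^{1,1}_{\loc}(\Omega;\R^d)$ satisfy \eqref{orlicz}, and let
$N\subset\Omega$ with $|N|=0$. Assume that to every $x\in N$ there corresponds
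$\mu=\mu(x)>0$ such that
\begin{equation}\label{modulus}
\omega_f(x,r)\le e^{-\mu h(r)}
\end{equation}
for arbitrarily small $r>0$. Then $\Hm^n(f(N))=0$.
\end{theorem}

\subsection{Key estimates}
We begin with integration along rays.

\begin{lemma}\label{l:rays}
If $u\in W^{1,1}(\R^n)$ and $r>0$, then
\[
\int_{\{r/2<|y|<r\}}|u|\,dy\le r^n\int_{\{|y|>r/2\}}\frac{|Du|}{|y|^{n-1}}\,dy.
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $W^{1,1}(\R^n)$, so we may take $u\in C_c^\infty(\R^n)$.
Then $|u(\rho\theta)|\le\int_{r/2}^\infty|Du(t\theta)|\,dt$ for $|\theta|=1$ and
$r/2<\rho<r$. Multiply by $\rho^{n-1}$ and integrate in $\rho$ and $\theta$.
\end{proof}

\begin{lemma}\label{l:density}
Let $f$ and $N$ be as in Theorem~\ref{t:main}, and put $g=1+|Df|$. Then
\[
\limsup_{s\to0}\frac1{s^n}\int_{F^{-1}(B(F(x),s))}\Phi(g)\,dy>0
\qquad\text{for every }x\in N.
\]
\end{lemma}

\begin{proof}
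We may assume that $x=0$ and $\mu\le1$. The function $w=|F-F(0)|$ belongs to
$W^{1,1}_{\loc}(\Omega)$ and satisfies
\[
|y|\le w(y)\le|y|+|f(y)-f(0)|,\qquad |Dw|\le g\quad\text{a.e.}
\]
Suppose that the upper limit is zero, and let $\eps>0$. Fix $R\in(0,1/e)$ such that
$\overline{B(0,R)}\subset\Omega$ and
\begin{equation}\label{small}
m(s):=\int_{\{w<s\}}\Phi(g)\,dy\le\eps s^n,\qquad 0<s\le R.
\end{equation}
Take a radius $r<1/e$ for which \eqref{modulus} holds, and set
\[
L=\mu h(r),\qquad \delta=e^{-L},\qquad
A=\{y\in\Omega:\ |y|>r/2,\ w(y)<R\}.
\]
We take $r$ so small that $3\delta<R$; in particular $L\ge1$. Note that
$r\le\delta$, because $L\le\log(1/r)$, and that $A\subset B(0,1/e)$. We estimate
\[
I=\int_A\frac{g}{w+\delta}\,\frac{dy}{|y|^{n-1}}
\]
from below and from above.

\smallskip
\textsc{Lower bound.} Let $u=\log^+\frac{R}{w+\delta}$. This function vanishes
where $w\ge R$, hence outside $B(0,R)$, and so it extends by zero to an element of
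$W^{1,1}(\R^n)$ with $|Du|\le\frac g{w+\delta}\chi_{\{w<R\}}$. By \eqref{modulus},
we have $w\le2\delta$, and thus $u\ge\log\frac R{3\delta}$, on at least half of
$B(0,r)$. At most a quarter of $B(0,r)$ lies in $B(0,r/2)$. Therefore
Lemma~\ref{l:rays} gives $\frac14|B(0,r)|\log\frac R{3\delta}\le r^nI$, that is,
\begin{equation}\label{lower}
L-\log(3/R)\le CI.
\end{equation}

\smallskip
\textsc{Upper bound.} The set
$Z=\{y\in A:\ |y|<\delta^2\text{ and }g(y)<|y|^{-1/2}\}$ contributes at most
$\delta^{-1}\int_{B(0,\delta^2)}|y|^{1/2-n}\,dy=C$ to $I$. On $A\setminus Z$ we use
H\"older's inequality. As $\frac\lambda{n-1}=1-\alpha$, we obtain
\begin{equation}\label{hoelder}
I\le C+\biggl(\int_{\{w<R\}}\frac{\Phi(g)}{(w+\delta)^n}\,dy\biggr)^{\frac1n}
\biggl(\int_{A\setminus Z}\frac{dy}{|y|^n\log^{1-\alpha}(e+g)}\biggr)^{\frac{n-1}n}.
\end{equation}
Write $(w+\delta)^{-n}=n\int_w^\infty(s+\delta)^{-n-1}\,ds$. By Fubini's theorem,
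\eqref{small} and $R+\delta<1$, the first integral in \eqref{hoelder} equals
\[
n\int_0^R\frac{m(s)\,ds}{(s+\delta)^{n+1}}+\frac{m(R)}{(R+\delta)^n}
\le n\eps\log\frac{R+\delta}{\delta}+\eps\le C\eps L.
\]
In the second integral, we use $\log(e+g)\ge1$ where $|y|\ge\delta^2$. At the other
points of $A\setminus Z$ we have $g\ge|y|^{-1/2}$, so that
$\log(e+g)\ge\frac12\log(1/|y|)$. By polar coordinates and \eqref{h}, the second
integral is at most
\[
C\int_{\delta^2}^1\frac{dt}t+C\int_{r/2}^{1/e}\frac{dt}{t\log^{1-\alpha}(1/t)}
\le C\bigl(L+h(r)+1\bigr)\le CL/\mu.
\]

\smallskip
Combining \eqref{lower} and \eqref{hoelder}, we arrive at
\[
L-\log(3/R)\le C+C\bigl(\eps\mu^{1-n}\bigr)^{1/n}L.
\]
Divide by $L$ and let $r\to0$ through radii satisfying \eqref{modulus}, keeping
$\eps$ and $R$ fixed. Since $L\to\infty$, we get $1\le C(\eps\mu^{1-n})^{1/n}$.
This is false for small $\eps$.
\end{proof}

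\subsection{A density criterion for Luzin's condition~(N)}
Recall the $5r$-covering theorem \cite[Theorem~1.2]{Hei01}: any family of Euclidean
balls with uniformly bounded radii contains countably many pairwise disjoint balls
$B_j$ such that the concentric balls $5B_j$ cover the union of the family. It has
the following standard consequence.

\begin{proposition}\label{p:criterion}
Let $f\colon\Omega\to\R^d$ be measurable, let $0\le v\in L^1_{\loc}(\Omega)$, and
let $N\subset\Omega$ with $|N|=0$. If
\[
\limsup_{s\to0}\frac1{s^n}\int_{F^{-1}(B(F(x),s))}v\,dy>0
\qquad\text{for every }x\in N,
\]
then $\Hm^n(f(N))=0$.
\end{proposition}

\begin{proof}
By countable subadditivity, we may assume that $N$ is relatively compact in
$\Omega$ and that the upper limit exceeds a fixed $c>0$ on $N$. Let $\eta>0$, and
let $G$ be open with $N\subset G\subset\Omega$. For each $x\in N$ choose
$s\in(0,\eta)$ such that $B(x,s)\subset G$ and
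$cs^n\le\int_{F^{-1}(B(F(x),s))}v\,dy$. Among the balls $B(F(x),s)$, select pairwise
disjoint ones $B_j=B(F(x_j),s_j)$ such that the balls $5B_j$ cover $F(N)$. Then the
balls $B(f(x_j),5s_j)$ cover $f(N)$. The sets $F^{-1}(B_j)$ are pairwise disjoint,
and $F^{-1}(B_j)\subset B(x_j,s_j)\subset G$. Hence
\[
\Hm^n_{10\eta}(f(N))\le\sum_j(10s_j)^n\le\frac{10^n}c\int_Gv\,dy.
\]
Let $\eta\to0$. Since $|N|=0$, the last integral is arbitrarily small for suitable
$G$.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:intro}}
Since $\Phi(1+t)\le C(1+\Phi(t))$, the function $v=\Phi(1+|Df|)$ is locally
integrable by \eqref{orlicz}. Lemma~\ref{l:density} shows that
Proposition~\ref{p:criterion} applies, and Theorem~\ref{t:main} follows. Under the
assumptions of Theorem~\ref{t:intro}, inequality \eqref{modulus} holds for every
$x\in\Omega$ and all small $r$, so Theorem~\ref{t:main} applies to every null
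set.\qed

\begin{thebibliography}{KMZ15}

\bibitem[Hei01]{Hei01}
J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer,
New York, 2001.

\bibitem[HM02]{HM02}
S.~Hencl and J.~Mal\'y, \emph{Mappings of finite distortion: Hausdorff measure of
zero sets}, Math. Ann. \textbf{324} (2002), 451--464.

\bibitem[KKM99]{KKM99}
J.~Kauhanen, P.~Koskela, and J.~Mal\'y, \emph{On functions with derivatives in a
Lorentz space}, Manuscripta Math. \textbf{100} (1999), 87--101.

\bibitem[KMZ15]{KMZ15}
P.~Koskela, J.~Mal\'y, and T.~Z\"urcher, \emph{Luzin's condition~(N) and modulus of
continuity}, Adv. Calc. Var. \textbf{8} (2015), 155--171; arXiv:1309.3094.

\bibitem[KOZ26]{KOZ26}
I.~Kangasniemi, J.~Onninen, and Y.~Zhu, \emph{Values of finite distortion:
Reshetnyak's theorem, the Liouville theorem, and the Lusin (N)-property}, preprint,
2026, arXiv:2602.03254.

\bibitem[Mal94]{Mal94}
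J.~Mal\'y, \emph{The area formula for $W^{1,n}$-mappings}, Comment. Math. Univ.
Carolin. \textbf{35} (1994), 291--298.

\bibitem[MM95]{MM95}
J.~Mal\'y and O.~Martio, \emph{Lusin's condition~(N) and mappings of the class
$W^{1,n}$}, J. Reine Angew. Math. \textbf{458} (1995), 19--36.

\bibitem[MSZ03]{MSZ03}
J.~Mal\'y, D.~Swanson, and W.~P. Ziemer, \emph{The co-area formula for Sobolev
mappings}, Trans. Amer. Math. Soc. \textbf{355} (2003), 477--492;
arXiv:math/0112008.

\bibitem[Zap14]{Zap14}
A.~Zapadinskaya, \emph{H\"older continuous Sobolev mappings and the Lusin~N
property}, Illinois J. Math. \textbf{58} (2014), 585--591.

\end{thebibliography}

\end{document}
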